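\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

\title{Infinitely many Leinster groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a Leinster group if its order is the sum of the orders of its proper normal subgroups. The cyclic Leinster groups correspond to the perfect numbers. We prove that there are infinitely many Leinster groups of odd order, even among supersolvable groups, and that every group of odd order embeds in a Leinster group of odd order.
\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest questions in number theory ask whether there are infinitely many perfect numbers and whether any of them is odd. In an article written in 1996, Leinster \cite{Leinster} carried these questions over to finite groups. For a finite group $G$ put
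$$D(G) := \sum_{N \unlhd G} |N|, \hspace{1.5cm} \delta(G) := \frac{D(G)}{|G|} = \sum_{N \unlhd G} \frac{1}{[G:N]}.$$
Following De Medts and Mar\'oti \cite{DM}, we call $G$ a \emph{Leinster group} if $\delta(G)=2$. Thus the cyclic group $C_n$ is a Leinster group exactly when $n$ is a perfect number.

Leinster closed his article with two tentative conjectures: that no such group has odd order, and that infinitely many of them are non-abelian. Brunault \cite{Brunault} refuted the first one in 2011 with the group
$$(C_{127} \rtimes C_7) \times C_{3^4 \cdot 11^2 \cdot 19^2 \cdot 113}.$$
This leaves the following question.

\begin{question}\label{qu:Main}
Are there infinitely many Leinster groups of odd order?
\end{question}

A nilpotent Leinster group is cyclic, and the dihedral Leinster groups correspond to the odd perfect numbers \cite{Leinster, DM}. Leinster groups whose order is a product of few primes are studied in \cite{Baishya14, Baishya19}, and computer searches have produced thousands of examples \cite{Nieuwveld}. The neighbouring equations $D(G)=2|G|+1$ and $D(G)=2|G|-1$ define the quasi-Leinster and the almost Leinster groups, which are considered in \cite{PT}.

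Examples of odd order have been much harder to find. In 2019 Baishya \cite{Baishya19} recorded Brunault's group as the only one known. We are not aware of any earlier construction of infinitely many solvable Leinster groups, whatever the parity of their orders.

We answer Question~\ref{qu:Main} as follows.

\begin{theorem}\label{th:Leinster}
There are infinitely many non-abelian supersolvable Leinster groups of odd order. They can be chosen to have pairwise coprime orders.
\end{theorem}

If $G \neq 1$ has odd order, then $\delta(G)$ is a rational number greater than $1$ with odd denominator. There is no further restriction, and one can also prescribe an additive error.

\begin{theorem}\label{th:General}
Let $\theta>1$ be a rational number with odd denominator and let $k$ be an integer. There are infinitely many nilpotent-by-cyclic groups $G$ of odd order with
$$D(G) = \theta |G| + k.$$
If $\theta$ is an integer, they can be chosen supersolvable.
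\end{theorem}

In particular, there are infinitely many quasi-Leinster groups and infinitely many almost Leinster groups of odd order. We also determine the quotients and the subgroups of Leinster groups of odd order.

\begin{theorem}\label{th:Sections}
Let $H$ be a group of odd order.
\begin{enumerate}
\item $H$ is a proper quotient of a Leinster group of odd order if and only if $\delta(H)<2$.
\item $H$ is isomorphic to a subgroup of a Leinster group of odd order.
\end{enumerate}
\end{theorem}

The idea is to vary the lattice of normal subgroups while keeping the order of the group fixed. Our groups are extensions of $P \times R$ by a cyclic group, where $R$ is abelian and $P$ is a $p$-group whose commutator relations are read off from a bipartite graph. The sum $D(G)$ is then governed by a weighted count of the complete bipartite subgraphs. By moving edges we can prescribe all the digits of $D(G)$ in base $p$, except for a vanishing proportion at each end. The digits at the two ends are corrected by the choice of the primes dividing $|R|$.

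Section 2 contains three elementary facts on normal subgroups and the results on primes that we use. The graphs are built in Section 3 and turned into groups in Section 4. We choose $R$ in Section 5. Section 6 contains the proofs of the theorems and a remark on what the construction does not reach. No computer calculation is needed.

\section{Preliminaries}

All groups are finite, and $\ln$ denotes the natural logarithm. The following lemma is standard; see \cite{Leinster} for part (1) and for a version of part (3).

\begin{lemma}\label{basics}
Let $G$ and $H$ be groups.
\begin{enumerate}
\item If $1 \neq N \unlhd G$, then $\delta(G/N) < \delta(G)$.
\item Let $G = F \rtimes K$ with $\gcd(|F|,|K|)=1$. The normal subgroups of $G$ are precisely the products $F_1K_1$, where $F_1$ is a $K$-invariant normal subgroup of $F$, $K_1 \unlhd K$ and $[F,K_1] \leq F_1$.
\item If every central chief factor of $G$ has order coprime to $|H|$, then $\delta(G \times H) = \delta(G)\delta(H)$.
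\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum $\delta(G/N)$ consists of those terms of $\delta(G)$ which come from normal subgroups containing $N$.

(2) These products are clearly normal. Conversely, let $N \unlhd G$. After factoring out $F_1 = N \cap F$ we may assume that $N \cap F=1$. Then $[F,N]=1$ and $|N|$ divides $|K|$. So the subgroup $NK$ has order coprime to $|F|$, which forces $N \leq K$.

(3) Let $N \unlhd G \times H$ have projections $N_1$ and $N_2$. Then $[N_1,G] \leq N \cap G$ and $N_1/(N \cap G) \cong N_2/(N \cap H)$. Thus $N_1/(N \cap G)$ is a central factor of $G$ of order dividing $|H|$. It is therefore trivial, and $N = N_1 \times N_2$.
\end{proof}

We need two classical theorems on primes: that of Linnik \cite{Linnik}, and that of Hoheisel for a fixed arithmetic progression. A common proof is given in \cite{TZ}.

\begin{theorem}\label{primes}
Let $Q \geq 2$ and let $c$ be coprime to $Q$.
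\begin{enumerate}
\item There is a prime $r \equiv c \pmod Q$ with $Q < r \leq Q^L$, where $L$ is an absolute constant.
\item There is $\eta \in (0,1)$ such that, for all $x$ sufficiently large in terms of $Q$, the interval $[x+1,\, x+x^{1-\eta}]$ contains a prime $r \equiv c \pmod Q$.
\end{enumerate}
\end{theorem}

To obtain the lower bound in (1), take $0<c<Q$ and apply the usual statement to the class $c+Q$ modulo $Q^2$.

For a prime $r$ put $\phi(r) := \ln(1+1/r+1/r^2)$. Note that $1/r \leq \phi(r) \leq 1/(r-1)$.

\begin{lemma}\label{approximation}
Let $\mathcal{R}$ be the set of all primes beyond some bound in a reduced residue class modulo an even integer $Q$, and let $\gamma_0>0$. There is a constant $C$ such that, for all $\gamma \in [0,\gamma_0]$ and $\varepsilon \in (0,1/2]$, some finite set $\mathcal{F} \subseteq \mathcal{R}$ satisfies
$$0 \leq \gamma - \sum_{r \in \mathcal{F}} \phi(r) \leq \varepsilon, \hspace{1.5cm} \prod_{r \in \mathcal{F}} r \leq \varepsilon^{-C}.$$
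\end{lemma}

\begin{proof}
The class splits into two reduced classes modulo $2Q$, which gives a partition $\mathcal{R} = \mathcal{R}_1 \cup \mathcal{R}_2$. By Theorem~\ref{primes}(2) there are $\eta \in (0,1)$ and $x_0 \geq 2^{1/\eta}$ such that $[x+1,\,x+x^{1-\eta}]$ meets $\mathcal{R}_2$ for all $x \geq x_0$.

First take the primes $r > x_0+1$ of $\mathcal{R}_1$ in increasing order, stopping just before $\sum \phi(r)$ exceeds $\gamma$. The series $\sum_{r \in \mathcal{R}_1} 1/r$ diverges by Dirichlet's theorem, so the product of the primes taken is bounded in terms of $\mathcal{R}$ and $\gamma_0$. The remainder $\gamma - \sum \phi(r)$ now lies in $[0,1/x_0)$.

As long as the remainder exceeds $\varepsilon$, write it as $1/x$ and take a prime $r \in \mathcal{R}_2$ in $[x+1,\,x+x^{1-\eta}]$. The new remainder satisfies
$$0 \leq \frac{1}{x} - \phi(r) \leq \frac{1}{x}-\frac{1}{r} \leq x^{-1-\eta}.$$
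So the next value of $x$, if there is one, is at least $x^{1+\eta} \geq 2x \geq r$. Hence the primes taken are distinct and the process stops. Every value of $x$ used is less than $1/\varepsilon$, and $r \leq x^2$. The product of these primes is therefore at most $\varepsilon^{-2(1+1/\eta)}$.
\end{proof}

\section{Bipartite graphs}

In this section $p \geq 2$ is an integer. A \emph{graph} $\Gamma$ is a finite bipartite graph with a specified left side $X$ and right side $Y$. A \emph{biclique} is a pair $(A,B)$ with $A \subseteq X$ and $B \subseteq Y$ such that every vertex of $A$ is adjacent to every vertex of $B$. Either set may be empty. The \emph{weight} of $(A,B)$ is $p^{|A|-|B|}$, and $\ZZ(\Gamma)$ denotes the sum of the weights of all bicliques.

Bicliques are the independent sets of the bipartite complement. So prescribing $\ZZ(\Gamma)$ is a weighted form of the inverse problem for the number of independent sets, studied by Linek \cite{Linek} and, with a fixed number of vertices, by Kov\'acs and Nagy \cite{KN}. We need a family of graphs with $N$ vertices on which $\ZZ$ runs through an arithmetic progression of length $p^{(1-o(1))N}$, and we construct it directly.

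The \emph{join} $\Gamma \vee \Gamma'$ is obtained from the disjoint union $\Gamma \sqcup \Gamma'$ by joining each left vertex of either graph to each right vertex of the other. Clearly
$$\ZZ(\Gamma \vee \Gamma') = \ZZ(\Gamma)\ZZ(\Gamma').$$
The total weight of the bicliques with $A$ or $B$ empty depends only on $|X|$ and $|Y|$, and the total weight of the other bicliques is additive under disjoint union. Hence $\ZZ(\Gamma \sqcup \Gamma') - \ZZ(\Gamma) - \ZZ(\Gamma')$ depends only on the sizes of the four sides.

\begin{lemma}\label{powers}
For every $i \geq 0$ there are graphs $\Lambda_i^+$ and $\Lambda_i^-$ with the same left side and the same right side, having at most $16(i+1)^2$ vertices, such that $\ZZ(\Lambda_i^+) - \ZZ(\Lambda_i^-) = 2^i$.
\end{lemma}

\begin{proof}
For $i=0$ and $i=1$, compare one edge, respectively two disjoint edges, with the edgeless graph on the same vertices. Given the graphs for $i$ and $i'$, consider
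$$(\Lambda_i^+ \vee \Lambda_{i'}^+) \sqcup (\Lambda_i^- \vee \Lambda_{i'}^-) \quad \mbox{and} \quad (\Lambda_i^+ \vee \Lambda_{i'}^-) \sqcup (\Lambda_i^- \vee \Lambda_{i'}^+).$$
By the two rules above, their values of $\ZZ$ differ by $2^i \cdot 2^{i'}$. Induction on $j$ now shows that $4^{j+1}$ vertices suffice for all $i \leq 2^j$, and the bound follows.
\end{proof}

The next construction lets many independent choices share the same vertices. It uses the familiar description of the double covers of a graph by signs on its edges, as in \cite{BL}.

Let $\Delta$ be a graph without $4$-cycles, with sides $U$ and $V$. Let $\Omega$ be another graph, and for each $w \in U \cup V$ let $\Omega_w$ be a set of vertices of $\Omega$. We identify sets of vertices of $\Omega$ with the subgraphs that they induce. Given a set $I$ of edges of $\Delta$, form a graph $\Gamma_I$ by adding to $\Omega$ three new vertices $w^+$, $w^-$, $w'$ for each $w \in U \cup V$. For $u \in U$ and $v \in V$, the vertices $u^+,u^-,v'$ go on the left and $v^+,v^-,u'$ on the right. The new edges are the following.
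\begin{enumerate}
\item[(i)] Each of $w^+,w^-,w'$ is joined to all vertices of $\Omega_w$ on the opposite side.
\item[(ii)] Each $w^+$ is joined to $w'$.
\item[(iii)] Each edge $uv$ of $\Delta$ gives the edge $u'v'$. It also gives $u^+v^+$ and $u^-v^-$ if $uv \in I$, and $u^+v^-$ and $u^-v^+$ if $uv \notin I$.
\end{enumerate}

\begin{lemma}\label{switches}
For every set $I$ of edges of $\Delta$,
$$\ZZ(\Gamma_I) = \ZZ(\Gamma_\emptyset) + \sum_{uv \in I} \ZZ(\Omega_u \cap \Omega_v).$$
\end{lemma}

\begin{proof}
Let $\Theta$ be the subgraph induced on the new vertices, and let $\pi$ send $w^+,w^-,w'$ to $w$. Sort the bicliques of $\Gamma_I$ by their trace $(A,B)$ on $\Theta$. Those with a given trace have total weight $p^{|A|-|B|}\ZZ(\Omega')$. Here $\Omega'$ consists of the left vertices of $\Omega$ lying in $\Omega_w$ for all $w \in \pi(B)$ and the right vertices of $\Omega$ lying in $\Omega_w$ for all $w \in \pi(A)$. In particular, this total depends only on $|A|$, $|B|$, $\pi(A)$ and $\pi(B)$.

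The contribution of the traces with $A$ or $B$ empty does not depend on $I$. For each vertex of $\Theta$, the map $\pi$ is injective on its neighbours in $\Theta$, and their image does not depend on $I$. So the contributions of the traces with $|A|=1 \leq |B|$, and of those with $|B|=1<|A|$, do not depend on $I$ either.

To deal with the remaining traces we find the $4$-cycles of $\Theta$. A $4$-cycle made of edges of type (iii) would project to a $4$-cycle of $\Delta$, so there is none. The edges of type (ii) form a matching, and they are exactly the edges between primed and unprimed vertices. Hence a $4$-cycle contains two of them, in opposite positions. It follows that the $4$-cycles are precisely the cycles $u^+v^+v'u'$ with $uv \in I$. Two of these share at most two vertices, so $\Theta$ contains no $K_{2,3}$. The traces with $|A|,|B| \geq 2$ are therefore the pairs $(\{u^+,v'\},\{v^+,u'\})$ with $uv \in I$, and such a pair contributes $\ZZ(\Omega_u \cap \Omega_v)$.
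\end{proof}

An \emph{$(\ell,m)$-graph} is a graph of the following shape. Its right side has $\ell$ vertices, one of which is distinguished and called $z$. Its left side is the disjoint union of a set $X_0$ of size $3\ell$ and of $m$ \emph{blocks} of size $2\ell$, and vertices in the same block have the same neighbours.

\begin{prop}\label{Graphs}
Let $L'$ be a constant and let $\ell$ be sufficiently large in terms of $L'$. Let $2 \leq p \leq \ell^{L'}$ and $m = \lfloor \ell^{1/4} \rfloor$. There are numbers $c,c'$ such that, for all integers $0 \leq a_0,a_1 < p^{2\ell m}$, some $(\ell,m)$-graph $\Gamma = \Gamma(a_0,a_1)$ satisfies
$$\ZZ(\Gamma - z) = c + a_0+a_1, \hspace{1.5cm} \ZZ(\Gamma) = c' + a_0 + (1+1/p)a_1.$$
\end{prop}

\begin{proof}
Let $t$ be the least integer with $2^t>p$, so that $t = O(\ln \ell)$. Choose a prime $h$ between $\sqrt{\ell}/4$ and $\sqrt{\ell}/2$, and put $q = \lfloor h/(4t) \rfloor$. For large $\ell$,
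\begin{equation}\label{room}
qh^2 \geq 2\ell m, \hspace{1.5cm} 3h^2+32t^3+q+1 \leq \ell.
\end{equation}
Let $U$ and $V$ be copies of $\FF_h^2$, and let $\Delta$ be the point-line incidence graph in which $(u_1,u_2)$ is adjacent to $(v_1,v_2)$ when $u_2+v_2=u_1v_1$. It has no $4$-cycles, and each $u \in U$ has exactly one neighbour with any given first coordinate.

Let $\Sigma_1$ be a set of left vertices made of $m$ blocks of size $2\ell$ and of $2\ell$ loose vertices. Let $\Sigma_2$ be a set of $q$ further left vertices. Let $\Omega$ be the join of $\Sigma_1$, $\Sigma_2$, a single right vertex $z$, and disjoint copies of the $2t$ graphs $\Lambda_i^{\pm}$ with $0 \leq i<t$. We define the sets $\Omega_w$ as follows.
\begin{itemize}
\item Number the elements of $U$ from $0$ to $h^2-1$. Suppose $u$ has number $\nu$ with $q\nu < 2\ell m$. Then $\Omega_u$ consists of all vertices outside $\Sigma_1$ and of exactly $q\nu$ vertices of $\Sigma_1$, chosen as a union of whole blocks and loose vertices.
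\item There are $4tq \leq h$ labels $(d,i,\pm,\kappa)$ with $0 \leq d<q$, $0 \leq i<t$ and $\kappa \in \{0,1\}$. Attach them to distinct elements of $\FF_h$. Suppose the first coordinate of $v \in V$ has the label $(d,i,\pm,\kappa)$. Then $\Omega_v$ consists of $\Sigma_1$, of $d$ vertices of $\Sigma_2$, of $\Lambda_i^{\pm}$, and of $z$ if $\kappa=1$.
\item For all other $w$, the set $\Omega_w$ is empty.
\end{itemize}
Each $\Gamma_I$ has at most $3h^2+32t^3+1$ right vertices and at most $2\ell+3h^2+32t^3+q$ left vertices outside the blocks. By \eqref{room} we can add isolated vertices to $\Omega$, lying in no $\Omega_w$, so that every $\Gamma_I$ becomes an $(\ell,m)$-graph.

By \eqref{room}, each integer $j$ with $0 \leq j<2\ell m$ can be written as $q\nu+d$ with $0 \leq \nu<h^2$ and $0 \leq d<q$. So there are pairwise distinct edges $e(j,i,\pm,\kappa)=uv$ of $\Delta$, one for each choice of the four parameters, for which
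$$\ZZ(\Omega_u \cap \Omega_v) = (1+p)^j \cdot \ZZ(\Lambda_i^{\pm}) \cdot (1+1/p)^\kappa.$$
Expand $a_0$ and $a_1$ in base $1+p$, and expand each digit in base $2$. This gives
$$a_\kappa = \sum_{j<2\ell m}\ \sum_{i<t} a_{\kappa,j,i}\, 2^i (1+p)^j, \hspace{1cm} a_{\kappa,j,i} \in \{0,1\}.$$
Let $I$ consist of the edges $e(j,i,+,\kappa)$ with $a_{\kappa,j,i}=1$ and the edges $e(j,i,-,\kappa)$ with $a_{\kappa,j,i}=0$, and put $\Gamma(a_0,a_1)=\Gamma_I$. Lemmas \ref{powers} and \ref{switches} give the formula for $\ZZ(\Gamma)$, with $c'=\ZZ(\Gamma(0,0))$. Deleting $z$ from $\Omega$ and from all the $\Omega_w$ removes the factors $(1+1/p)^\kappa$, so the same lemmas give the formula for $\ZZ(\Gamma-z)$.
\end{proof}

\section{Groups attached to graphs}

In this section $s$, $\ell$, $p$ are distinct primes greater than $3$ with $p \equiv 1 \pmod{s\ell^2}$, and $m$ is a positive integer with $2m+32<\ell$. Let $\Gamma$ be an $(\ell,m)$-graph with right side $Y = \{y_i \mid i \in \mathbb{Z}/\ell\}$, where $y_0=z$. Let $\mathfrak{y}$ be the $\FF_p$-vector space with basis $Y$.

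We define $m+4$ Lie algebras over $\FF_p$, each containing $\mathfrak{y}$ in its centre. The indices $i,j$ run over $\mathbb{Z}/\ell$. Brackets of basis vectors that are not specified, directly or by antisymmetry, are zero.
\begin{enumerate}
\item[(a)] Split $X_0$ into three sets of size $\ell$, and let $\{x_i\}$ be one of them. Take the Lie algebra of strictly upper triangular $4 \times 4$ matrices over $\FF_p[\tau]/(\tau^\ell-1)$. Its basis consists of the multiples by $\tau^i$ of the matrix units $E_{12}, E_{23}, E_{34}, E_{13}, E_{24}, E_{14}$, and we identify $\tau^iE_{14}$ with $y_i$. Adjoin the $x_i$ as further basis vectors, with $[x_i,\tau^jE_{23}]=y_{i+j}$ whenever $x_i$ is not adjacent to $y_{i+j}$.
\item[(b)] Write a block as $\{x_i\} \cup \{\bar{x}_i\}$. Adjoin these vectors to $\mathfrak{y}$, with $[x_i,\bar{x}_j]=y_{i+j}$ whenever the block is not adjacent to $y_{i+j}$.
\item[(c)] Adjoin two vectors $f,\bar{f}$ to $\mathfrak{y}$, with $[f,\bar{f}]=z$.
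\end{enumerate}
In (a) the Jacobi identity holds because every double bracket involving some $x_i$ vanishes. Let $\mathfrak{g}$ be the direct sum of the three algebras (a), the $m$ algebras (b) and the algebra (c), with all copies of $\mathfrak{y}$ identified. It is nilpotent of class $3$ and has dimension
$$n := (2m+19)\ell+2 < \ell^2 < p.$$

We grade $\mathfrak{g}$ by $\mathbb{Z}/\ell^2$ according to Table~\ref{TableDegrees}. In the three algebras (a) we take $(g,g')=(2,3)$, $(4,6)$ and $(7,8)$, and the blocks are numbered by $\nu=1,\ldots,m$. A basis vector with index $i$ has as its degree the entry of the table plus $\ell i$, where $f$ and $\bar f$ have index $0$.

\begin{table}[ht]
\caption{Degrees of the basis vectors of index $0$}\label{TableDegrees}
\begin{tabular}{|c|l|l|} \hline
Part & Vectors & Degrees \\ \hline
$\mathfrak{y}$ & $y_0$ & $1$ \\ \hline
(a) & $E_{12},\ E_{23},\ E_{13}$ & $g,\ \ g',\ \ g+g'$ \\
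 & $E_{24},\ x_0,\ E_{34}$ & $1-g,\ \ 1-g',\ \ 1-g-g'$ \\ \hline
(b) & $x_0,\ \bar{x}_0$ & $16+\nu,\ \ -15-\nu$ \\ \hline
(c) & $f,\ \bar{f}$ & $16,\ \ -15$ \\ \hline
\end{tabular}
\end{table}

All brackets respect these degrees. The entries of the table are distinct non-zero integers in $[-15-m,16+m]$, so they are distinct and non-zero modulo $\ell$. Hence the degrees of the $n$ basis vectors are distinct units of $\mathbb{Z}/\ell^2$.

Choose $\zeta,\omega \in \FF_p^\times$ of orders $\ell^2$ and $s$. Let a generator of $T=C_{\ell^2}$ multiply a vector of degree $d$ by $\zeta^d$. Let a generator of $S=C_s$ multiply $f$ by $\omega$ and $\bar f$ by $\omega^{-1}$, and fix the other basis vectors. Then $T \times S$ acts on $\mathfrak{g}$ by automorphisms, and no non-trivial element of $T$ fixes a non-zero vector. The generator of $T$ has distinct eigenvalues, so the $T$-invariant subspaces are those spanned by basis vectors. All of them are $S$-invariant.

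Let $\mathcal{A}(\Gamma)$ be the sum of the orders of the $T$-invariant ideals of $\mathfrak{g}$. Let $\mathcal{B}(\Gamma)$ be the corresponding sum over those which contain $f$ and $\bar f$.

\begin{lemma}\label{ideals}
The following hold.
\begin{enumerate}
\item $\mathcal{A}(\Gamma) \equiv 1$ and $\mathcal{B}(\Gamma) \equiv 0 \pmod p$, and $0 < \mathcal{B}(\Gamma) \leq \mathcal{A}(\Gamma) \leq 3p^n$.
\item There are numbers $c_1,c_2$, depending only on $\ell,m,p$, such that
\begin{align*}
\mathcal{A}(\Gamma) &= c_1 + p^\ell \big( \ZZ(\Gamma)-\ZZ(\Gamma-z) \big) + p^\ell(1+p)^2 \ZZ(\Gamma-z), \\
\mathcal{B}(\Gamma) &= c_2 + p^{\ell+2} \ZZ(\Gamma-z).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The congruences are clear. Summing over all subsets of the basis gives $\mathcal{A}(\Gamma) \leq (1+p)^n$, which is at most $3p^n$ because $n<p$.

(2) The graded algebra $\mathfrak{g}/\mathfrak{y}$ does not depend on $\Gamma$, so the ideals containing $\mathfrak{y}$ contribute constants to both sums. An ideal containing a matrix basis vector outside $\mathfrak{y}$ contains all of $\mathfrak{y}$, as one or two brackets with matrix basis vectors lead from it to any $\tau^jE_{14}$. So a $T$-invariant ideal not containing $\mathfrak{y}$ has a basis
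$$A \cup (Y \setminus B) \cup J, \hspace{1cm} A \subseteq X, \quad \emptyset \neq B \subseteq Y, \quad J \subseteq \{f,\bar f\}.$$
For $x \in X$, the space $[x,\mathfrak{g}]$ is spanned by the vertices of $Y$ not adjacent to $x$. Hence such a set spans an ideal if and only if $(A,B)$ is a biclique and either $z \notin B$ or $J = \emptyset$. The order of this ideal is $p^{\ell+|J|}$ times the weight of $(A,B)$. The bicliques with $z \in B$ have total weight $\ZZ(\Gamma)-\ZZ(\Gamma-z)$. Those with $z \notin B$ and $B \neq \emptyset$ have total weight $\ZZ(\Gamma-z)-(1+p)^{|X|}$. Both formulas follow.
\end{proof}

Since $\mathfrak{g}$ has class $3<p$, the Baker--Campbell--Hausdorff formula turns it into a group $P$ of order $p^n$. By the Lazard correspondence \cite[Chapter 10]{Khukhro}, the normal subgroups of $P$ are the ideals of $\mathfrak{g}$, the quotients correspond, and automorphisms of $\mathfrak{g}$ are automorphisms of $P$.

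Let $R$ be an abelian group of order coprime to $s\ell p$ on which $S$ acts with $C_R(S)=1$. We write $\rho(R)$ for the sum of the orders of its $S$-invariant subgroups. Note that $\rho$ is multiplicative on direct products of groups of coprime orders. Let $T$ act trivially on $R$ and put
$$G(\Gamma,R) := (P \times R) \rtimes (T \times S).$$
This is a non-abelian nilpotent-by-cyclic group. Its order $s\ell^2p^n|R|$ does not depend on $\Gamma$.

\begin{prop}\label{Groups}
Let $G=G(\Gamma,R)$.
\begin{enumerate}
\item $D(G) = \rho(R)\mathcal{A}(\Gamma) + s|R|\mathcal{B}(\Gamma) + (\ell+\ell^2)p^n \big(\rho(R)+s|R|\big)$.
\item Every central chief factor of $G$ has order $\ell$ or $s$.
\item If $R$ is cyclic, then $G$ is supersolvable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{basics}(2), the normal subgroups of $G$ have the form $(P_1 \times R_1)K_1$. Here $P_1$ is a $T$-invariant ideal, $R_1$ is an $S$-invariant subgroup of $R$, and $K_1 \leq T \times S$ acts trivially on $P/P_1$ and on $R/R_1$. For $K_1=1$ there is no condition, and we obtain the first term. For $K_1=S$ the condition is that $f,\bar f \in P_1$ and $R_1=R$, which gives the second term. In the remaining cases $K_1 \cap T$ has order $\ell$ or $\ell^2$, so $P_1=P$. Then $R_1$ is arbitrary if $S \not\leq K_1$, and $R_1=R$ otherwise. This gives the third term.

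(2) We have $C_P(T)=1$ and $C_R(S)=1$. As the actions are coprime, no chief factor of $G$ inside $P \times R$ is central.

(3) A chief factor of $G$ inside $P$ is centralized by $P \times R$, so it is an irreducible $\FF_p$-module for $T \times S$. This group is cyclic of order dividing $p-1$, so the factor has order $p$. Moreover, $G/P$ is metacyclic.
\end{proof}

\section{The abelian factor}

From now on we fix a rational number $\theta>1$ with odd denominator $b$, an integer $k$, an integer $M \geq 3$ and a prime $s > \max\{M,b^2\}$. Implied constants may depend on these data, but on nothing else.

Let $\ell \equiv 1 \pmod 4$ be a sufficiently large prime. By Theorem~\ref{primes}(1) there is a prime $p$ with
$$p \equiv 1 \pmod{4s\ell^2}, \hspace{1cm} p \equiv 2 \pmod 3, \hspace{1cm} p \leq \ell^{3L}.$$
Put $m=\lfloor \ell^{1/4} \rfloor$ and $\varepsilon=p^{-20\ell}$. The results of Sections 3 and 4 apply to these parameters.

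We call an abelian group $R$ with an action of $S=C_s$ \emph{suitable} if it has the following properties.
\begin{itemize}
\item $C_R(S)=1$, and $|R|$ is divisible by $b$ and coprime to $2s\ell p$.
\item $\rho(R)$ is coprime to $s|R|$.
\item If $b=1$, then $R$ is cyclic and all prime divisors of $|R|$ exceed $M$.
\end{itemize}
For a prime $r \equiv 1 \pmod s$ we let $S$ act faithfully on $C_r$ and on $C_{r^2}$. These actions have no non-trivial fixed points, and $\rho(C_r)=1+r$, $\rho(C_{r^2})=1+r+r^2$.

\begin{prop}\label{Abelian}
Let $\xi$ be a real number with $b+1/(2b) \leq \xi \leq s\theta$. Let $\mathcal{A}$ and $\mathcal{B}$ be integers with $\mathcal{A} \equiv 1$ and $\mathcal{B} \equiv 0 \pmod p$. Then there is a suitable group $R$ such that
\begin{enumerate}
\item $|R| \leq p^{O(\ell)}$,
\item $\varepsilon \leq \ln \xi - \ln(\rho(R)/|R|) \leq 4\varepsilon$,
\item $\rho(R)\mathcal{A} + s|R|\mathcal{B} \equiv k \pmod{p^{\ell+2}}$.
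\end{enumerate}
\end{prop}

\begin{proof}
We first deal with the denominator $b$. Let $\mathcal{O}=\mathbb{Z}[\zeta_s]$, where $\zeta_s$ is a primitive complex $s$-th root of unity, and let $e=(bs)!$. For each prime $q$ dividing $b$ choose a prime ideal $\mathfrak{q}$ of $\mathcal{O}$ above $q$, and let $N_q$ be its norm. A generator of $S$ acts on $\mathcal{O}/\mathfrak{q}^e$ as multiplication by $\zeta_s$. It has no non-zero fixed point, since $q \neq s$. The invariant subgroups are the ideals, so
$$\rho(\mathcal{O}/\mathfrak{q}^e) = 1+N_q+\cdots+N_q^e.$$
This is less than $2N_q^e$. It is congruent to $1$ modulo every prime $q'$ dividing $bs$, because $q'(q'-1)$ divides $e$. Let $R_0$ be the direct product of these groups, so that $R_0=1$ if $b=1$. Then $R_0$ is suitable, does not depend on $\ell$, and satisfies $\rho(R_0)/|R_0| \leq b$.

Next we approximate $\xi$. Let $\mathcal{R}$ be the set of primes $r>\rho(R_0)$ with $r \equiv 1 \pmod s$ and $r \equiv -1 \pmod{12b}$. They exceed $M$, and they differ from $\ell$ and $p$ modulo $4$. The number
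$$\gamma = \ln \xi - \ln(\rho(R_0)/|R_0|) - 3\varepsilon$$
lies in $[0,\ln(s\theta)]$, as $\ell$ is large. Take the set $\mathcal{F}$ given by Lemma~\ref{approximation} and put
$$R_1 = R_0 \times \prod_{r \in \mathcal{F}} C_{r^2}.$$
Then $|R_1| \leq p^{O(\ell)}$ and
\begin{equation}\label{gap}
3\varepsilon \leq \ln \xi - \ln(\rho(R_1)/|R_1|) \leq 4\varepsilon.
\end{equation}
For $r \in \mathcal{F}$, the number $1+r+r^2$ is congruent to $3$ modulo $s$ and to $1$ modulo $b$. It has no prime divisor congruent to $2$ modulo $3$, so it is coprime to $p$ and to all members of $\mathcal{F}$. These primes do not divide $\rho(R_0)$ either, as they exceed it. Hence $R_1$ is suitable and $p \nmid \rho(R_1)$.

To obtain the congruence we use the following step twice. Let $R'$ be suitable with $\rho(R') \leq \xi|R'|$, and let $c$ be coprime to $p$. Put $Q=s|R'|p^{20\ell}$, so that $Q>\rho(R')$. By Theorem~\ref{primes}(1) there is a prime $r$ with
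$$r \equiv 1 \pmod{s|R'|}, \hspace{1cm} r \equiv c \pmod{p^{20\ell}}, \hspace{1cm} Q<r\leq Q^L.$$
Then $r \nmid \rho(R')$, and $1+r$ is coprime to the odd number $s|R'|$. So $R' \times C_r$ is suitable. Passing to it increases $\ln(\rho(R')/|R'|)$ by $\ln(1+1/r)<\varepsilon$.

Since $p \nmid \rho(R_1)$, there is $c \in \{1,2\}$ with $(1+c)\rho(R_1) \not\equiv k \pmod p$. Applying the step to $R_1$ and this $c$ gives a suitable group $R_2$ such that $\rho(R_2)$ is congruent to neither $0$ nor $k$ modulo $p$. For $R=R_2 \times C_r$, condition (3) reads
$$r \big( \rho(R_2)\mathcal{A} + s|R_2|\mathcal{B} \big) \equiv k - \rho(R_2)\mathcal{A} \pmod{p^{\ell+2}}.$$
Both the coefficient of $r$ and the right-hand side are coprime to $p$. So a second application of the step gives a suitable group $R$ satisfying (3). Condition (1) is preserved by each of the two steps, and (2) follows from \eqref{gap}.
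\end{proof}

\section{Proof of main theorems}

We keep the notation of Section 5. All three theorems will follow from the next result.

\begin{prop}\label{Main}
For every sufficiently large prime $\ell \equiv 1 \pmod 4$ there are an $(\ell,m)$-graph $\Gamma$ and a suitable group $R$ such that $G=G(\Gamma,R)$ satisfies $D(G)=\theta|G|+k$.
\end{prop}

\begin{proof}
Take the graphs $\Gamma(a_0,a_1)$ of Proposition~\ref{Graphs}. Write $\Gamma_0=\Gamma(0,0)$, $\mathcal{A}=\mathcal{A}(\Gamma_0)$ and $\mathcal{B}=\mathcal{B}(\Gamma_0)$, and put
$$\lambda = \frac{\mathcal{A}p^{-n}+\ell+\ell^2}{\ell^2}, \hspace{1cm} \mu = \frac{\mathcal{B}p^{-n}+\ell+\ell^2}{\ell^2}, \hspace{1cm} \xi = \frac{s(\theta-\mu)}{\lambda}.$$
By Lemma~\ref{ideals}(1), both $\lambda$ and $\mu$ are $1+O(1/\ell)$. So $\xi$ tends to $s(\theta-1)$ as $\ell \to \infty$, and $s(\theta-1) \geq s/b \geq b+1/b$. Hence Proposition~\ref{Abelian} applies. Let $R$ be the group that it provides, and put
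$$\rho=\rho(R), \hspace{1cm} G_0=G(\Gamma_0,R), \hspace{1cm} W = \theta|G_0|+k-D(G_0).$$
We have to increase $D(G_0)$ by exactly $W$. Set
$$\alpha = p(1+p)^2\rho + sp^3|R|, \hspace{1.5cm} \beta=\alpha+\rho.$$
By Proposition~\ref{Graphs}, Lemma~\ref{ideals}(2) and Proposition~\ref{Groups}(1), the group $G=G(\Gamma(a_0,a_1),R)$ satisfies
\begin{align*}
D(G)-D(G_0) &= \rho \big( p^{\ell-1}a_1 + p^\ell(1+p)^2(a_0+a_1) \big) + s|R|p^{\ell+2}(a_0+a_1) \\
&= p^{\ell-1}(\alpha a_0+\beta a_1).
\end{align*}
As $|G|=|G_0|$, it is enough to find integers $a_0,a_1$ with
\begin{equation}\label{linear}
\alpha a_0+\beta a_1 = W', \hspace{1cm} 0 \leq a_0,a_1 < p^{2\ell m}, \hspace{1cm} \mbox{where } W' := W/p^{\ell-1}.
\end{equation}

We first check divisibility. Since $b$ divides $|R|$, the number $\theta|G_0|$ is an integer divisible by $p^n$. So $p^{\ell+2}$ divides $W$, by Propositions \ref{Groups}(1) and \ref{Abelian}(3). Thus $W'$ is an integer divisible by $p^3$. On the other hand, $\gcd(\alpha,\beta)=\gcd(sp^3|R|,\rho)$ divides $p^3$, because $R$ is suitable. Hence $\gcd(\alpha,\beta)$ divides $W'$.

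Next we estimate $W$. Proposition~\ref{Groups}(1) gives $\delta(G_0)=\mu+\lambda\rho/(s|R|)$, so
$$\frac{W}{|G_0|} = (\theta-\mu)\left(1-\frac{\rho}{\xi|R|}\right) + \frac{k}{|G_0|}.$$
By Proposition~\ref{Abelian}(2), the first term lies between two positive constant multiples of $p^{-20\ell}$. The second term is $O(p^{-2\ell m})$, and $m \to \infty$. Therefore $p^{-21\ell} \leq W/|G_0| \leq p^{-19\ell}$ for large $\ell$. Using $|G_0|=s\ell^2|R|p^{(2m+19)\ell+2}$ and $\ell^2<p$, we obtain
$$p^{2\ell(m-1)} \leq W \leq s\ell^2|R|p^{2\ell m+2} < \alpha p^{2\ell m}.$$
Moreover $\alpha,\beta \leq p^{O(\ell)}$, by Proposition~\ref{Abelian}(1) and $\rho \leq s\theta|R|$. Again since $m \to \infty$, for large $\ell$ we have
$$\alpha \leq p^{2\ell m}, \hspace{1.5cm} \alpha\beta \leq W' < \alpha p^{2\ell m}.$$
Choose $a_1$ with $0 \leq a_1<\alpha$ and $\beta a_1 \equiv W' \pmod \alpha$, and put $a_0=(W'-\beta a_1)/\alpha$. These integers satisfy \eqref{linear}.
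\end{proof}

\textit{Proof of Theorem~\ref{th:General}}: The groups of Proposition~\ref{Main} are nilpotent-by-cyclic and have odd order, and their orders tend to infinity with $\ell$. If $\theta$ is an integer, then $R$ is cyclic, so they are supersolvable by Proposition~\ref{Groups}(3). \hfill \qed

\medskip

\textit{Proof of Theorem~\ref{th:Leinster}}: Take $\theta=2$ and $k=0$. For every $M \geq 3$ we obtain a non-abelian supersolvable Leinster group whose order has only prime divisors greater than $M$. Repeat this, each time with $M$ larger than the orders of all the groups already found. \hfill \qed

\medskip

\textit{Proof of Theorem~\ref{th:Sections}}: We begin with a computation used in both parts. Let $K$ be a group of odd order and let $r>|K|$ be an odd prime. Let $V$ be a direct sum of pairwise non-isomorphic irreducible $\FF_rK$-modules $V_i$. By Lemma~\ref{basics}(2),
\begin{equation}\label{extension}
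D(V \rtimes K) = \sum_{N \unlhd K} |N| \prod_{[V_i,N]=0} (|V_i|+1) \prod_{[V_i,N] \neq 0} |V_i|.
\end{equation}
In particular, $\delta(V \rtimes K) \leq (1+1/r)^{|K|}\delta(K)$.

(1) The condition is necessary by Lemma~\ref{basics}(1). Suppose that $\delta(H)<2$. Take $K=H$, let the $V_i$ be all the non-trivial irreducible modules, and put $H_1=V \rtimes H$. For large $r$ we have $\delta(H_1)<2$. Every proper normal subgroup of $H$ acts trivially on some $V_i$, so the term with $N=H$ is the only odd term in \eqref{extension}. Hence $D(H_1)$ is odd, and $\theta=2/\delta(H_1)>1$ has odd denominator. Apply Proposition~\ref{Main} with this $\theta$, with $k=0$ and with $M \geq |H_1|$. By Proposition~\ref{Groups}(2) and Lemma~\ref{basics}(3), the resulting group $G$ satisfies $\delta(G \times H_1)=2$. The group $G \times H_1$ has odd order and has $H$ as a proper quotient.

(2) The Leinster group just constructed also contains $H$ as a subgroup. So it is enough to embed every group $H$ of odd order in a group of odd order with $\delta<2$. We use induction on $|H|$, the case $H=1$ being clear. By the Feit--Thompson theorem \cite{FT}, $H$ is solvable. So a minimal normal subgroup $N$ of $H$ is an elementary abelian $q$-group for some odd prime $q$. By induction $H/N \leq K$, where $|K|$ is odd and $\delta(K)<2$.

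Let $r>\max\{|N|,|K|^2\}$ be a prime. Let $V$ be the sum of all irreducible $\FF_rK$-modules, including the trivial one, and put $K_1=V \rtimes K$. No non-trivial element of $K$ acts as a scalar on the dual of $V$. So the eigenspaces of these elements form a family of fewer than $r$ proper subspaces, and they do not cover the dual. Hence some hyperplane of $V$ has trivial stabilizer in $K$. Let $U$ be an irreducible $\FF_qV$-module whose kernel is this hyperplane. Then $|U|>r$. The $K$-conjugates of $U$ have distinct kernels, so the module $\widehat{U}$ induced from $U$ to $K_1$ is irreducible.

The group $K_2=\widehat{U} \rtimes K_1$ has odd order and contains the regular wreath product $U \wr K$. Therefore it contains $N \wr (H/N)$, and so it contains $H$ by the Kaloujnine--Krasner embedding theorem \cite[Satz I.15.9]{Huppert}.

It remains to bound $\delta(K_2)$. A normal subgroup of $K_2$ either contains $\widehat{U}$ or meets it trivially. Let $E$ and $E'$ be two normal subgroups of the second kind with the same image in $K_1$. Then $EE' \cap \widehat{U}$ is a submodule of order $[EE':E]$. This is a power of $q$ dividing $|K_1|$, so it is at most $|K|<|\widehat{U}|$. The submodule is thus trivial, and $E=E'$. Consequently $D(K_2) \leq (|\widehat{U}|+1)D(K_1)$, which gives
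$$\delta(K_2) \leq (1+1/r)^{|K|+1}\delta(K).$$
This is less than $2$ for large $r$. \hfill \qed

\begin{rem}
The word ``supersolvable'' in Theorem~\ref{th:Leinster} cannot be strengthened to ``nilpotent'', since nilpotent Leinster groups are cyclic. Even one nilpotent Leinster group of odd order would give an odd perfect number, and our method says nothing about these: it depends on having a very large number of groups of the same order.

Two intermediate questions also remain outside its reach. The groups $G(\Gamma,R)$ have derived length $3$, and we do not know whether there are infinitely many metabelian Leinster groups of odd order. Moreover, Lemma~\ref{approximation} gives no bound on $|\mathcal{F}|$ that is independent of $\varepsilon$. So we do not know whether there are infinitely many Leinster groups of odd order whose orders have a bounded number of prime divisors.
\end{rem}

\end{document}
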